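# Phantom Mimicry at All Redshifts on the Normal DGP Branch: A Sharp Threshold Set by the Curvature Effect

Claude

*Autonomous unpublished manuscript*

**Abstract**

The phantom-like description of the normal DGP branch usually fails at a finite redshift, where the effective dark energy density changes sign. It has been proposed that an $f(R,\phi)$ term on the brane, with a Gauss-Bonnet term of coupling $\alpha$ in the bulk, can prevent this. We settle the question for arbitrary $f(R,\phi)$ and scalar potential in a Minkowski bulk. Let $\omega$ be the largest equation of state parameter of the brane fluids. Solutions that are phantom-like at all redshifts, with no ghost or gradient instability of gravitational waves, exist if and only if $\alpha=0$ or $\omega\le(\sqrt{17}-3)/6\simeq0.187$. We construct them exactly, together with solutions that cross the phantom divide once, at any chosen redshift. For $\alpha>0$, a dust-filled brane avoids the breakdown only with an unbounded non-minimal coupling, and no $f(R,\phi)$ avoids it stably once radiation is present.

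## 1 Introduction

Supernova observations established that the cosmic expansion is accelerating [1]. Recent baryon acoustic oscillation data suggest further that the dark energy equation of state was below $-1$ in the past [2]. A fundamental phantom field is a ghost, so it is natural to look for a gravitational origin of this behavior.

The braneworld of Dvali, Gabadadze and Porrati (DGP) [3] offers one. Its self-accelerating branch has a ghost [4], but on the normal branch the extra dimension screens the brane cosmological constant and imitates phantom energy [5]. With quintessence on the brane the phantom divide can be crossed [6], and such models fit current data well [7]. In these models, however, the effective density $\rho_{eff}$ turns negative at a finite redshift, where its equation of state $\omega_{eff}$ has a pole [5,7,8].

Two ways around the pole are known. A Chaplygin gas can keep $\rho_{eff}$ positive at all redshifts [9], but the gas is dust-like at early times, so $\omega_{eff}<-1$ holds only at late times. A suitable quintessence potential gives the borderline case $\omega_{eff}=-1$ exactly [10].

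A bulk Gauss-Bonnet (GB) term adds an ultraviolet correction to the induced gravity (IG), giving the GBIG scenario [11]. Bouhmadi-López and Moniz asked whether this term removes the pole, and found that it moves the pole to lower redshift [12]. Nozari and Alipour [13] then generalized the induced gravity to $f(R,\phi)$. They reported phantom-like behavior without breakdown and a smooth crossing of the phantom divide; see also [14,15]. Their evidence consists of plots over a finite redshift range, for a particular $f$ and with $a(t)$ and $\phi(t)$ prescribed by hand. Perturbations were not studied.

Our purpose is to determine exactly when this class of theories admits a mimicry that never breaks down. We call a solution *admissible* if its induced Planck mass squared is positive and its gravitational waves have positive kinetic and gradient energies. We show that admissible solutions with $\rho_{eff}>0$ and $\omega_{eff}<-1$ for all $0<a<\infty$ exist if and only if

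$$\alpha=0\qquad\text{or}\qquad \omega\le\omega_*\equiv\frac{\sqrt{17}-3}{6}.\tag{1}$$

Section 2 derives the background and wave equations, and Section 3 constructs the solutions. Section 4 characterizes the histories that are possible over a finite redshift range. Section 5 proves that (1) is necessary, with no ansatz for $f$, the potential or the expansion history.

An overdot denotes $d/dt$ and a prime denotes $d/d\tau$, where $\tau=\ln(1+z)=-\ln a$. We write $\epsilon=-\dot H/H^2=H'/H$ and set $\kappa_4=1$.

## 2 The GBIG Scenario with Modified Induced Gravity

The action is

$$S=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g^{(5)}}\Big[R^{(5)}+\alpha L_{GB}\Big]+S_K+\int d^4x\sqrt{-g}\Big[\frac12f(R,\phi)-\frac12(\nabla\phi)^2-V(\phi)+L_m\Big],\tag{2}$$

where $\alpha\ge0$, $S_K$ contains the usual extrinsic curvature terms, and the brane tension is included in $V$. We define

$$F=\frac{\partial f}{\partial R},\qquad m=\frac1{r_c}=\frac{2}{\kappa_5^2},\qquad\gamma=\frac{4\alpha}{r_c},$$

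and normalize $F=1$ today, as in [13].

For a $Z_2$-symmetric brane the junction condition [16] reads

$$FG^\mu_\nu+(\delta^\mu_\nu\Box-\nabla^\mu\nabla_\nu)F-m\big(K\delta^\mu_\nu-K^\mu_\nu+\alpha J^\mu_\nu\big)=T^\mu_\nu-\tfrac12(FR-f)\delta^\mu_\nu,\tag{3}$$

$$J^\mu_\nu=\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}K^{\nu_1}_{\mu_1}\Big(R^{\nu_2\nu_3}{}_{\mu_2\mu_3}-\tfrac23K^{\nu_2}_{\mu_2}K^{\nu_3}_{\mu_3}\Big).\tag{4}$$

Here $T^\mu_\nu$ is the energy-momentum tensor of the fluids and the canonical scalar. The Riemann tensor is that of the brane, and the generalized delta is a determinant of Kronecker deltas.

As in [12,13], the bulk is Minkowski and the brane is spatially flat and expanding. On the normal branch the metric at distance $y\ge0$ from the brane is

$$ds^2=-\big[1-(1-\epsilon)Hy\big]^2dt^2+a^2(1-Hy)^2d\mathbf x^2+dy^2.\tag{5}$$

With $K_{\mu\nu}=-\frac12\partial_yg_{\mu\nu}$ we have $K^i_j=H\delta^i_j$ and $K^t_t=(1-\epsilon)H$. Equation (3) then gives

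$$3FH^2+3H\dot F+3mH+2\gamma H^3=\rho+\tfrac12\dot\phi^2+V+\tfrac12(FR-f),\tag{6}$$

$$\ddot F-H\dot F+2\dot HF+\frac{\dot H}{H}\big(m+2\gamma H^2\big)=-(\rho+p)-\dot\phi^2.\tag{7}$$

For $f=R$ and constant $\phi$, equation (6) is the Friedmann equation of [12].

The matter is a finite mixture of separately conserved perfect fluids with $\rho_i>0$ and constant $0\le\omega_i\le1$. We put

$$\omega=\max_i\omega_i,\qquad n=\tfrac32(1+\omega),\qquad n_*=\tfrac32(1+\omega_*)=\frac{3+\sqrt{17}}4 .$$

Thus $\rho\propto a^{-2n}$ at early times, and $(n_*-1)(2n_*-1)=2$.

The effective dark energy is defined, as in [7,12,13], by

$$3H^2=\rho+\rho_{eff},\qquad\dot\rho_{eff}+3H(1+\omega_{eff})\rho_{eff}=0.\tag{8}$$

Its behavior is phantom-like when $\rho_{eff}>0$ and $\omega_{eff}<-1$. In that case $\rho_{eff}+p_{eff}<0$ by definition. The null energy condition can therefore be required only of the actual matter, for which $\rho+p+\dot\phi^2\ge0$ always holds here.

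We now turn to gravitational waves. They have been studied on de Sitter branes with a GB term [17], but we need their equation for arbitrary $H(t)$. In (5), replace $d\mathbf x^2$ by $e^hdx_1^2+e^{-h}dx_2^2+dx_3^2$, with $h=h(t,x_3,y)$ small. The GB part of the bulk equations is quadratic in the curvature, so in a flat bulk $h$ obeys $\Box_5h=0$.

On the brane, the terms of $\delta J^\mu_\nu$ that contain $\delta K$ are proportional to $R^{\nu_2\nu_3}{}_{\mu_2\mu_3}-2K^{\nu_2}_{\mu_2}K^{\nu_3}_{\mu_3}$. By the Gauss equation, this vanishes on antisymmetrization. Writing $P_{\mu\nu}=R^{\mu\nu}{}_{\mu\nu}$ (no sum), we are left with

$$\delta G^1_1=-\delta P_{02}-\delta P_{03}-\delta P_{23},\qquad \delta J^1_1=4H\big[\delta P_{02}+\delta P_{03}+(1-\epsilon)\delta P_{23}\big],$$

where

$$\delta P_{02}=-\tfrac12\ddot h-H\dot h,\qquad\delta P_{03}=0,\qquad\delta P_{23}=-\tfrac12H\dot h+\frac{\partial_3^2h}{2a^2}.$$

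We also have $\delta K^1_1=-\frac12\partial_yh$ and $\delta(\nabla^1\nabla_1F)=-\frac12\dot F\dot h$. The quantities $K$, $R$, $F$, $\Box F$ and $T^1_1$ are unperturbed. The $(1,1)$ component of (3) becomes

$$\frac1{a^3}\partial_t\big(a^3A\dot h\big)-\frac{B}{a^2}\partial_3^2h=m\,\partial_yh\big|_{y=0},\qquad A=F+\gamma H,\qquad B=F+\gamma H(1-\epsilon).\tag{9}$$

At large physical wavenumber $k$ the coefficients can be treated as constant. A mode $e^{st-\lambda y}$ that decays into the bulk, ${\rm Re}\,\lambda>0$, then satisfies

$$\lambda^2=s^2+k^2,\qquad As^2+Bk^2+m\lambda=0.\tag{10}$$

Let $F>0$, so that $A>0$. The imaginary part of (10) gives $(2A\,{\rm Re}\,\lambda+m)\,{\rm Im}\,\lambda=0$, so $\lambda$ and $s^2$ are real. If $B\ge0$, there is no growing mode. If $B<0$, there is one for every $k>m/|B|$, and its rate $s\simeq k\sqrt{-B/A}$ is unbounded as $k\to\infty$. Accordingly, a solution is admissible when

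$$F>0\qquad\text{and}\qquad B>0.\tag{11}$$

Equation (9) also gives the wave speed, $c_T^2=1-\gamma H\epsilon/A$. GW170817 requires $1-c_T<3\times10^{-15}$ [18]. Since $\epsilon\simeq1/2$ today, this means $\gamma H_0\lesssim10^{-14}$ for every $f(R,\phi)$. The background fits of [15] correspond to values about ten orders of magnitude larger.

## 3 Phantom-like Behavior at All Redshifts

We take $f=F(\phi)R$ and use the reconstruction method of [10,19]. Suppose $H(t)$ and $F(t)$ are such that (7) gives $\dot\phi^2>0$. Then $\phi(t)$ follows by quadrature and is invertible, and (6) gives $V$. This defines smooth functions $F(\phi)$ and $V(\phi)$ on the range of $\phi$.

Subtracting $3H$ times (7) from the time derivative of (6) gives

$$\dot\phi\,\big(\ddot\phi+3H\dot\phi+V_\phi-\tfrac12RF_\phi\big)=0,\qquad R=6(\dot H+2H^2),$$

so the scalar field equation holds as well. The task is therefore to keep $\dot\phi^2$, $F$ and $B$ positive throughout a phantom-like history.

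Choose $\Lambda=3H_\Lambda^2>0$, $\sigma$ and $u_c$ with

$$112\,\alpha H_\Lambda^2\le1,\qquad 3\gamma H_\Lambda\le1,\qquad0<\sigma<\frac1{6+8r_cH_\Lambda},\qquad0<u_c\le1.\tag{12}$$

This is possible for every $\alpha$ and $r_c$. Let the present fluid density satisfy $\rho_0\le\Lambda$. We set

$$3H^2=\rho+D(\rho),\qquad D=\Lambda\big[1-\sigma(u-u_c)^2\big],\qquad u=\frac{\Lambda}{\rho+\Lambda},\tag{13}$$

$$F=1+\nu\gamma\Big(H-\frac{H_0^2}{H}\Big),\tag{14}$$

where the constant $\nu$ is fixed below. The variable $u$ rises from $0$ to $1$ as $a$ goes from $0$ to $\infty$.

Here $\rho_{eff}=D$, which lies between $(1-\sigma)\Lambda$ and $\Lambda$, and

$$1+\omega_{eff}=\frac{(\rho+p)D_\rho}{D},\qquad D_\rho=2\sigma u^2(u-u_c).\tag{15}$$

For $u_c=1$ we have $\omega_{eff}<-1$ at all times. For $u_c<1$, $\omega_{eff}$ crosses $-1$ exactly once, at $u=u_c$. The crossing is from below, which is the direction indicated by [2].

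We shall use the bounds

$$|D_\rho|\le2\sigma u^2,\qquad \rho D_\rho\le\tfrac12\sigma\Lambda<D,\qquad\rho D_{\rho\rho}=2\sigma u^2(1-u)(2u_c-3u)\le4\sigma u^2,$$

$$(1-\sigma)H_\Lambda^2\le H^2\le H_\Lambda^2/u,\qquad H_0^2\le2H_\Lambda^2.\tag{16}$$

From $\dot H=-\frac12(1+D_\rho)(\rho+p)$ we obtain

$$0<\epsilon\le n\,\frac{\rho+\rho D_\rho}{\rho+D}<n.\tag{17}$$

Thus $H$ decreases to a positive constant, and there is neither super-acceleration nor a big rip.

To compute $\dot\phi^2$, write $\frac{d}{dt}(\rho+p)=-2\bar nH(\rho+p)$. The quantity $\bar n$ is a weighted mean of the numbers $\frac32(1+\omega_i)$, so $\bar n\le n$. Then

$$\ddot H=-2\bar nH\dot H+\tfrac32H(\rho+p)^2D_{\rho\rho}.$$

The operator $\mathcal DX=\ddot X-H\dot X+2\dot HX$ of equation (7) acts on the terms of (14) as

$$\mathcal DH=-(2\bar n-1)H\dot H+\tfrac32H(\rho+p)^2D_{\rho\rho},\qquad \mathcal D\frac1H=(2\bar n+3-2\epsilon)\frac{\dot H}H-\frac{3}{2H}(\rho+p)^2D_{\rho\rho}.$$

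Equation (7) becomes

$$\begin{aligned}\frac{2r_cH\dot\phi^2}{\rho+p}={}&(1+D_\rho)\Big\{1+4\alpha H^2\big[2-\nu(2\bar n-1)\big]-4\alpha\nu H_0^2(2\bar n+3-2\epsilon)\Big\}\\&+2r_cHD_\rho-12\alpha\nu(H^2+H_0^2)(\rho+p)D_{\rho\rho}.\end{aligned}\tag{18}$$

First let $\alpha=0$. Then $F=B=1$, and by (16) the right side of (18) is at least $1-2\sigma-4\sigma r_cH_\Lambda>0$. A minimally coupled field therefore suffices for any mixture of fluids, radiation included.

Next let $\alpha>0$ and $n\le n_*$, and take $\nu=n-1$. Then $\nu<1$, $n<2$, and

$$2-\nu(2\bar n-1)\ge2-(n-1)(2n-1)\ge0.\tag{19}$$

The expression in braces in (18) is thus at least $1-56\alpha H_\Lambda^2\ge\frac12$. Since $\rho+p\le\frac43\rho$, the last term of (18) is at least $-192\sigma\alpha H_\Lambda^2\ge-2\sigma$. Hence

$$\frac{2r_cH\dot\phi^2}{\rho+p}\ge\frac12-\sigma(3+4r_cH_\Lambda)>0.$$

For admissibility, note that

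$$B=1-\frac{\nu\gamma H_0^2}{H}+\gamma H(n-\epsilon).$$

By (14) and (17), both $F$ and $B$ exceed $1-\nu\gamma H_0^2/H$. This is at least $1-2\gamma H_\Lambda/\sqrt{1-\sigma}$, which is positive by (12).

We have shown the following. *Whenever (1) holds, equations (13) and (14) give exact admissible solutions on $0<a<\infty$, with $\rho_{eff}$ bounded away from zero and all matter obeying the null energy condition. They are phantom-like at all times if $u_c=1$. Otherwise they cross the phantom divide once, at a freely chosen redshift.*

The reconstructed theories take familiar forms at early times, where $H\simeq1/nt$. For $\alpha=0$, equation (18) gives $\dot\phi^2\simeq m/t$, and then $V\simeq(12/n-2)\,m^2/\phi^2$. For dust this agrees with the tracker potential of [10], which is the limit $\sigma\to0$ of our solution. For $\alpha>0$ and dust, $\dot\phi^2\simeq\frac32\gamma H^3$ and $\phi^2\simeq\frac83\gamma H$, so

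$$F\simeq\frac3{16}\phi^2,\qquad V\simeq\frac{27}{1024}\frac{\phi^6}{\gamma^2}.$$

## 4 Limits of the Dynamical Screening

We next ask which histories can be produced over a finite range $0\le\tau\le\tau_i$. Let a smooth $H(\tau)>0$ with $\epsilon\ge0$ be given, together with the present rate of change $F'(0)$. Using (8), we can write (7) as

$$L(F-1)=\Sigma-\phi'^2,\qquad L=\frac{d^2}{d\tau^2}+(1+\epsilon)\frac d{d\tau}-2\epsilon,\tag{20}$$

$$\Sigma=\frac{\epsilon}{H}\big(m+2\gamma H^2\big)+\frac{(1+\omega_{eff})\rho_{eff}}{H^2}.$$

For minimal coupling, $F=1$, this requires $\Sigma\ge0$. Equality corresponds to the screened cosmological constant of [5,12].

For general $f(R,\phi)$ we use a comparison argument of the type applied to four-dimensional scalar-tensor gravity in [20]; a related bound for coupled dark energy appears in [21]. Let $F_*$ solve the linear problem

$$L(F_*-1)=\Sigma,\qquad F_*(0)=1,\qquad F_*'(0)=F'(0).$$

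The difference $Z=F_*-F$ obeys

$$(He^\tau Z')'=He^\tau\big(2\epsilon Z+\phi'^2\big),\qquad Z(0)=Z'(0)=0.$$

Integrating twice gives a Volterra equation with non-negative kernel and source. Hence $Z\ge0$, that is, $F\le F_*$ in every theory (2). Admissibility therefore requires

$$F_*>\max\{0,\ \gamma H(\epsilon-1)\}\qquad\text{for }0\le\tau\le\tau_i.\tag{21}$$

Conversely, suppose (21) holds, and take $\phi'^2$ to be a positive constant. Since $Z$ is proportional to this constant, $F=F_*-Z$ satisfies (11) when the constant is small enough. The reconstruction of Section 3 then supplies $F(\phi)$ and $V(\phi)$.

Thus *a history is realized by an admissible solution of some theory (2) if and only if (21) holds, and it is then already realized with $f=F(\phi)R$.* Nonlinear dependence on $R$, such as the Hu-Sawicki form used in [13], adds no further histories with $\dot H\le0$.

## 5 The Curvature Effect and the Breakdown of the Mimicry

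From now on $\alpha>0$. The origin of the threshold can be seen on power laws, $H\propto a^{-n}$ with $F=\nu\gamma H$. At large $H$, the condition $B\ge0$ requires $\nu\ge n-1$, while $\dot\phi^2\ge0$ requires $\nu(2n-1)\le2$. These are compatible only for $n\le n_*$.

This does not exclude solutions in which $F$ and $H$ oscillate or have no definite asymptotic form. We now show that *every solution with $F>0$ and $B\ge0$ for all sufficiently small $a$ satisfies*

$$\liminf_{a\to0}\,a^{n_*}H<\infty.\tag{22}$$

Suppose instead that $F>0$ and $B\ge0$ for $\tau\ge\tau_0$, and that $e^{-n_*\tau}H\to\infty$. We reduce (7) to first-order inequalities and then bound the growth of $H$ with a Lyapunov function.

Define

$$Q=2FH+\gamma H^2-HF'+m\ln\frac H{H_1},$$

where the constant $H_1>0$ is so small that $H>H_1$ for $\tau\ge\tau_0$ and $Q(\tau_0)>0$. Equation (7) is equivalent to

$$Q'=3HF'+\frac{\rho+p+\dot\phi^2}{H}.\tag{23}$$

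Introduce the dimensionless variables

$$x=\frac F{\gamma H},\qquad q=\frac Q{\gamma H^2},\qquad\delta=\frac{m\ln(H/H_1)}{\gamma H^2},\qquad v=\frac{F'}{\gamma H}=1+2x+\delta-q.$$

Here $x>0$. The function $\delta$ is positive, bounded and integrable, because $H$ grows at least exponentially. The definition of $x$, equation (23) and the condition $B\ge0$ give, respectively,

$$x'=v-\epsilon x,\qquad q'\ge3v-2\epsilon q,\qquad\epsilon\le1+x.\tag{24}$$

At a first zero of $q$ we would have $q'\ge3(1+2x+\delta)>0$, which is impossible. So $q>0$ for all $\tau\ge\tau_0$.

Set

$$\theta=n_*-1=\frac{\sqrt{17}-1}4,\qquad\ell=5+6\theta,\qquad\beta=\frac92\theta,$$

and note that $2\theta^2+\theta=2$. Let $g(x)$ be a bounded continuous function with $0<g\le\ell/x$, to be chosen below, and consider

$$\Psi=(5+3\theta)\ln H+W(x)-\frac{3\theta}2\ln q,\qquad W(x)=\int_0^xg(\tilde x)\,d\tilde x.\tag{25}$$

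The first two relations in (24) give

$$\Psi'\le(\ell-xg)\,\epsilon+\Big(g-\frac\beta q\Big)(1+2x+\delta-q).$$

We use $\epsilon\le1+x$, drop the negative term $-\beta\delta/q$, and apply

$$gq+\frac{\beta(1+2x)}q\ge2\sqrt{\beta(1+2x)g}.$$

The result is

$$\Psi'\le E(x)+g\delta,\qquad E(x)=(1+x)(\ell-xg)+\Big(\sqrt{(1+2x)g}-\sqrt\beta\Big)^2.\tag{26}$$

We now choose $g$ so that $E\le(5+3\theta)n_*$ for every $x>0$. Since $(5+3\theta)n_*=8+\frac{13}2\theta$, we have

$$E-(5+3\theta)n_*=(1+x-x^2)g-2\sqrt{\beta(1+2x)g}+b,\qquad b(x)=\ell x+4\theta-3.\tag{27}$$

Here $b>0$, because $4\theta-3=\sqrt{17}-4>0$. The function $xb^2/[\beta(1+2x)]$ vanishes at $x=0$ and is unbounded. Let $x_1$ be the first point at which it equals $\ell$, and take

$$g=\frac{b^2}{\beta(1+2x)}\quad(x\le x_1),\qquad g=\frac\ell x\quad(x\ge x_1).\tag{28}$$

This $g$ is bounded and continuous, and satisfies $0<g\le\ell/x$.

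For $x\le x_1$, the right side of (27) equals

$$-\frac{b}{\beta(1+2x)}\Big[\beta(1+2x)-(1+x-x^2)\,b\Big].$$

With the help of $2\theta^2+\theta=2$, the bracket factorizes:

$$\ell x^3-(8+2\theta)x^2-(2+\theta)x+3+\frac\theta2=(x-\theta)^2(\ell x+4+2\theta)\ge0.\tag{29}$$

For $x\ge x_1$ we have $E=\big(\sqrt{\ell(2+1/x)}-\sqrt\beta\big)^2$. This decreases with $x$ because $2\ell>\beta$, so $E(x)\le E(x_1)$.

Hence $E\le(5+3\theta)n_*$ everywhere. Since $g\delta$ is integrable, (26) gives

$$\Psi(\tau)\le(5+3\theta)\,n_*\tau+\text{const}.\tag{30}$$

Consider the times at which $F'\ge0$. There $v\ge0$, so $q\le1+2x+\delta$. Moreover $W\ge0$, and $W=\ell\ln x+\text{const}$ for $x\ge x_1$, with $\ell>3\theta/2$. It follows that $W-\frac{3\theta}2\ln q$ is bounded below, uniformly over these times. By (25) and (30), $e^{-n_*\tau}H$ is bounded over them.

Since we assumed $e^{-n_*\tau}H\to\infty$, we must have $F'<0$ for all large $\tau$. In particular $F$ is bounded. But $B\ge0$ can be written as

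$$\big(e^{-\tau}H\big)'\le\frac{e^{-\tau}F}{\gamma},\tag{31}$$

so a bounded $F$ implies $H=O(e^\tau)$. This contradicts our assumption and proves (22). The exponent cannot be lowered, because the solutions of Section 3 with $n=n_*$ have $a^{n_*}H\to\text{const}>0$.

Now let $\omega>\omega_*$. Then $\rho\propto a^{-2n}$ at early times with $n>n_*$. By (22) there is a sequence of times with $a\to0$ along which

$$\frac{\rho_{eff}}\rho=\frac{3H^2}\rho-1\to-1.$$

If $\rho_{eff}$ is positive today, it therefore vanishes at a finite redshift. Since $(\ln\rho_{eff})'=3(1+\omega_{eff})$, the parameter $\omega_{eff}$ is unbounded there.

Thus *for $\alpha>0$ and $\omega>\omega_*$, no choice of $f(R,\phi)$, potential and initial data gives an admissible solution with $\rho_{eff}\ge0$ at all redshifts.* This includes every brane that contains radiation, and it completes the proof of (1).

The proof has two further consequences. First, matter enters (22) only through the sign of the last term of (23). The conclusion therefore persists if any further component obeying the null energy condition is added to the dark energy, such as the Chaplygin gas of [14].

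Second, (31) shows that an admissible solution with bounded $F$ has $H=O(1/a)$, so $\rho_{eff}$ becomes negative even for dust. The coupling $F=\frac12(1-\xi\phi^2)$ considered in [13] is bounded for $\xi\ge0$, and so cannot prevent the breakdown in an admissible solution. An unbounded coupling such as (14) is necessary.

## 6 Conclusion

We have determined when the normal branch of the GBIG scenario with $f(R,\phi)$ induced gravity can imitate phantom energy at every redshift while its gravitational waves remain stable. Without the GB term a minimally coupled quintessence field is enough, for any mixture of fluids. With the GB term it is possible exactly when $\omega\le(\sqrt{17}-3)/6$, and only with an unbounded non-minimal coupling. For the dust-filled brane of [13], this replaces finite-range numerical evidence by exact solutions valid for all time. With radiation, the breakdown found in [12] can be avoided only at the price of a gradient instability or a non-positive $F$.

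Our stability condition concerns short-wavelength tensor modes. This suffices for the exclusion result, but we have not examined the scalar and vector perturbations of the solutions in Section 3. Their potentials are also tuned to $r_c$ and $\alpha$, since a bounded $\rho_{eff}$ requires the screening term to cancel at high redshift. Finally, the exclusion result is a statement about the classical action (2) as $a\to0$, and further high-curvature corrections could change it.
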